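# Monotonicity without moving planes for the $p$-Laplacian in a half-cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montoro, Muglia, Sciunzi and Spadaro proved that positive solutions of $-\Delta_pu=f(u)$ in a half-cylinder, with Dirichlet condition on the base and Neumann condition on the side, are monotone along the axis when $f$ is positive and locally Lipschitz. We give a short proof that treats all $p>1$ at once. Hölder's inequality bounds the flux through the base from below, a maximum principle bounds it from above, and the two bounds coincide. The equality case gives more than monotonicity: every solution depends only on the axial variable.

## 1. Introduction

Let $N\ge2$, $p>1$ and $p'=p/(p-1)$. Let $\Omega\subset\mathbb R^{N-1}$ be a bounded connected open set of class $C^2$. Put $\mathcal C=\Omega\times(0,\infty)$, with points $X=(x,t)$. We consider

$$
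-\Delta_pu=f(u)\ \text{ in }\mathcal C,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u=0\ \text{ on }\Omega\times\{0\},\tag{P}
$$

where $\nu$ is the outer normal. We call the two parts of the boundary the *side* and the *base*. A *solution* is a function $u\in C^1(\overline{\mathcal C})$ that vanishes on the base and satisfies

$$
\int_{\mathcal C}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int_{\mathcal C}f(u)\varphi\qquad\text{for all }\varphi\in C_c^\infty\big(\mathbb R^{N-1}\times(0,\infty)\big).
$$

Since $\nabla u$ is continuous up to the side, the Neumann condition then holds pointwise. No bound on $u$ or $\nabla u$ is assumed as $t\to\infty$.

### Known results

The following is the main theorem of Montoro, Muglia, Sciunzi and Spadaro [13, Theorem 1.1].

**Theorem A.** *Let $\Omega$ be smooth, and let $f$ be locally Lipschitz on $[0,\infty)$ and positive on $(0,\infty)$. Then, for every $p>1$, every positive solution $u\in C^{1,\alpha}_{\rm loc}(\overline{\mathcal C})$ of (P) is monotone increasing in $t$.*

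Their proof, the only one I know of, uses moving planes and treats three ranges of $p$ separately. It relies on the strong comparison principle of Damascelli and Sciunzi [7], second-order estimates up to the boundary, and weighted Sobolev and Poincaré inequalities. It also needs a cube decomposition of $\Omega$ and a boundary Harnack inequality obtained by Moser iteration.

That proof gives $u_t\ge0$ for all $p$, and $u_t>0$ in $\mathcal C$ for $p>\frac{2N+2}{N+2}$. Le's recent strong maximum principle for the linearized operator [11] extends the strict inequality to $p>3/2$. As applications, [13] proves one-dimensional symmetry for an Allen–Cahn equation, and a Liouville theorem for $f(u)=u^q$ with $p\ge2$ and $q>p-1$.

For related results with $p=2$, see Chen, Wu and Yao [6]. When $p=N=2$, repeated reflection turns (P) into a half-plane problem. There, one-dimensional symmetry for $f\ge0$ is due to Berestycki, Caffarelli and Nirenberg [1], building on work of Gidas and Spruck; see [2, Theorem B].

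### What is new

We give a much shorter proof of a stronger statement.

**Theorem 1.** *Let $p>1$ and $0<b\le\infty$. Let $f\in C([0,\infty))$ be positive and locally Hölder continuous on $(0,b)$. Let $u$ be a solution of (P) with $0<u<b$ in $\mathcal C$. Then $u$ depends only on $t$, and $u_t>0$ on $\overline{\mathcal C}$. Moreover $\int_0^bf<\infty$, and there is $\ell\ge0$ such that*

$$
u_t^{\,p}=\ell^p+p'\int_u^bf(s)\,ds.\tag{1}
$$

The case $b=\infty$ contains Theorem A. To my knowledge, the one-dimensional symmetry in this generality is new, as is the strict inequality for $1<p\le3/2$. Both applications in [13] follow at once (Section 4).

### Tools

Apart from elementary calculus and measure theory, the proof uses four classical facts.

* **Hopf's lemma** [15, Theorem 5]. Let $v$ be $C^1$ on a closed ball and positive inside it, with $\Delta_pv$ bounded and nonpositive. Then $\partial_\nu v<0$ at any boundary point where $v=0$.
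* **Interior regularity away from critical points.** A $C^1$ weak solution of $-\Delta_pv=g$, with $g$ locally Hölder continuous, is $C^2$ on the open set $\{\nabla v\ne0\}$. The equation is locally uniformly elliptic there, so this is standard linear theory [9, Chapters 6, 8, 9].
* **Poincaré's inequality.** We have $\int_\Omega|v-\bar v|^p\le K\int_\Omega|\nabla v|^p$, where $\bar v$ is the mean of $v\in W^{1,p}(\Omega)$.
* **The area formula.** We have $|\nabla\Phi(\Gamma)|\le\int_\Gamma|\det D^2\Phi|$ if $\Phi$ is $C^2$ near the Borel set $\Gamma$.

Several ideas are borrowed. The lower bound for the flux is a cylindrical version of the level-set inequality of Lions [12], Kesavan–Pacella [10] and Serra [14]. Those authors obtain the opposite inequality from Pohozaev's identity, whereas we obtain it from Lemma 2 below. That lemma adapts the contact-set proof of the local maximum principle [9, Theorem 9.20]. As in Imbert–Silvestre [8], it needs the equation only on part of the domain, determined by the gradient. As in Cabré [4], the Neumann condition keeps the contact points in the interior. Estimating level sets by the energy of truncations is standard for equations with $L^1$ data [3]. Composing $u$ with the inverse of a one-dimensional profile is also a classical device; see for instance [5].

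Throughout, we divide Lebesgue measure on $\Omega$ and on $\mathcal C$ by $|\Omega|$, so that $\Omega$ has measure $1$. Integrals and level sets are taken in $\mathcal C$ unless indicated otherwise.

## 2. A maximum principle

**Lemma 2.** *Let $z\in C^1(\overline{\mathcal C})$ satisfy $z=0$ on the base and $\partial_\nu z=0$ on the side. Suppose that on the open set $G=\{X\in\mathcal C:z_t>0\}$ the function $z$ is $C^2$ and*

$$
\operatorname{tr}(B\,D^2z)\ge0,
$$

*where the matrices $B(X)$ are symmetric and $\Lambda^{-1}I\le B\le\Lambda I$ for a constant $\Lambda\ge1$. If $\int z_+^\gamma<\infty$ for some $\gamma>0$, then $z\le0$.*

*Proof.* Fix $\rho=\rho(x)\in C^2(\overline\Omega)$ with $\partial_\nu\rho=1$ on $\partial\Omega$, for example $-\operatorname{dist}(\cdot,\partial\Omega)$ times a cutoff. Constants $K$ depend only on $N,\Omega,\rho,\Lambda,\gamma$. Let

$$
M(T)=\max_{\overline\Omega\times[0,T]}z\ \ge0 .
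$$

**(a) We show that $M(T)=o(T)$ as $T\to\infty$.** It suffices to prove

$$
\big(M(T+1)-M(T)\big)^\gamma\le K\int_{\{t>T\}}z_+^\gamma,\tag{2}
$$

because the right side tends to $0$. Put $k=M(T)$ and $m=M(T+1)-k$, and assume $m>0$. On the set

$$
V=\{X\in\overline{\mathcal C}:z>k,\ t<T+2\}\subset\overline\Omega\times(T,T+2)
$$

define

$$
\Phi=\log(z-k)+\beta\log r-\rho,\qquad r=T+2-t\in(0,2),\qquad\beta=2N/\gamma .
$$

Let $y$ belong to the half-ball $Y=\{y\in\mathbb R^N:|y|<1,\ y_N>0\}$. The function $\Phi-y\cdot X$ tends to $-\infty$ at $\overline V\setminus V$, so it attains its maximum at a point $X_y\in V$. On the side its outer normal derivative is $-1-y\cdot\nu<0$. Hence $X_y\in\mathcal C$ and $\nabla\Phi(X_y)=y$. That is, at $X_y$,

$$
\frac{\nabla z}{z-k}=y+\nabla\rho+\frac\beta r\,e_N .
$$

The last component is positive, so $X_y\in G$. Also $|\nabla z|/(z-k)\le K/r$. Therefore, at $X_y$,

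$$
0\le-D^2\Phi=-\frac{D^2z}{z-k}+\frac{\nabla z\otimes\nabla z}{(z-k)^2}+\frac{\beta}{r^2}\,e_N\otimes e_N+D^2\rho\le-\frac{D^2z}{z-k}+\frac K{r^2}\,I .
$$

Taking the trace against $B$ shows that the eigenvalues of $-D^2\Phi$ lie in $[0,Kr^{-2}]$.

The set $V$ contains a point where $z-k=m$ and $r\ge1$, and the oscillation of $\rho+y\cdot X$ on $V$ is at most $K$. By maximality, $(z-k)r^\beta\ge m/K$ at $X_y$. Since $k\ge0$ and $\beta\gamma=2N$, we get

$$
|\det D^2\Phi|\le Kr^{-2N}\le K(z/m)^\gamma\qquad\text{at }X_y .
$$

Let $\Gamma$ be the set of points of $V\cap G$ where $|\det D^2\Phi|\le K(z/m)^\gamma$. We have shown that $\nabla\Phi(\Gamma)\supset Y$. The area formula gives $|Y|\le Km^{-\gamma}\int_Vz^\gamma$, which proves (2).

**(b) We show that $z\le0$.** Suppose that $z(x_0,t_0)>\varepsilon t_0$ for some $(x_0,t_0)\in\mathcal C$ and $\varepsilon>0$. By (a), there is $T>t_0$ with $M(T)\le\varepsilon T$. For small $\delta>0$, maximize

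$$
\Psi=z-\varepsilon t+\delta e^{-t}-\delta^2\rho
$$

over $\overline\Omega\times[0,T]$. The maximum is not attained at $t=0$ or $t=T$, where $z-\varepsilon t\le0$. It is not attained on the side, where $\partial_\nu\Psi<0$. At an interior maximum point we have $z_t=\varepsilon+\delta e^{-t}>0$, so the point lies in $G$ and

$$
0\ge\operatorname{tr}(B\,D^2\Psi)\ge\Lambda^{-1}\delta e^{-T}-K\delta^2 .
$$

This is false for small $\delta$. ∎

## 3. Proof of Theorem 1

Write $A=|\nabla u|^{p-2}\nabla u$ and $F(s)=\int_0^sf$. On the base, $\nabla u=u_te_N$ with $u_t\ge0$. So the flux through the base is

$$
Q=\int_\Omega A_N(x,0)\,dx=\int_\Omega u_t(x,0)^{p-1}\,dx .
$$

### Step 1. An energy identity

We claim that for all $s>0$ and $\tau\ge0$,

$$
\int_{\{t>\tau,\ u<s\}}|\nabla u|^p+\int_{\{t>\tau\}}f(u)(s-u)_+=\int_\Omega\big[(s-u)_+A_N\big](x,\tau)\,dx.\tag{3}
$$

Let $\varphi$ be Lipschitz on $\overline{\mathcal C}$ and zero for large $t$. By density we may test the equation with $\varphi\min\{1,(t-\tau)_+/\varepsilon\}$. Letting $\varepsilon\to0$ gives Green's formula

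$$
\int_{\{t>\tau\}}\big(f(u)\varphi-A\cdot\nabla\varphi\big)=\int_\Omega[\varphi A_N](x,\tau)\,dx .
$$

Take $\varphi=(s-u)_+\eta^p$ with $\eta=(1-t/R)_+$, and put $I_R=\int_{\{t>\tau,\,u<s\}}|\nabla u|^p\eta^p$. Estimating the term containing $\eta'$ by Hölder's inequality, we obtain

$$
\left|I_R+\int_{\{t>\tau\}}f(u)(s-u)_+\eta^p-\eta(\tau)^p\int_\Omega\big[(s-u)_+A_N\big](x,\tau)\,dx\right|\le ps\Big(\frac{I_R}R\Big)^{1/p'} .
$$

Since $f(u)>0$ and $1/p'<1$, the quantity $I_R$ stays bounded as $R\to\infty$. The right side therefore tends to $0$, and monotone convergence gives (3).

Now define

$$
J(s)=Q-\int_{\{u\le s\}}f(u),
$$

which plays the role of the flux through the level set $\{u=s\}$. By Fubini's theorem, (3) with $\tau=0$ reads

$$
\int_{\{u<s\}}|\nabla u|^p=\int_0^sJ\qquad\text{for all }s>0.\tag{4}
$$

The function $J$ is nonincreasing and right-continuous, with $J(0)=Q$. The left side of (4) is nonnegative, so $J(\infty)\ge0$. Write $J(\infty)=\ell^{p-1}$ with $\ell\ge0$. In particular, $\int f(u)\le Q<\infty$.

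### Step 2. The lower bound for the flux

Put $E=(Q^{p'}-\ell^p)/p'$. We claim that

$$
F(b)\le\int f(u)(u_t)_+\le\int f(u)|\nabla u|\le E.\tag{5}
$$

First we check that almost every vertical line meets every level in $(0,b)$. By Hopf's lemma and the Neumann condition, $u>0$ on the side. Hence $c=\min_{\overline\Omega}u(\cdot,1)>0$. For $\tau=1$ and $s=c$ the right side of (3) vanishes, so $u\ge c$ for $t\ge1$.

If $\sup_tu(x,t)<b$, then $u(x,t)$ stays in a compact subset of $(0,b)$ for $t\ge1$, and so $\int_0^\infty f(u(x,t))\,dt=\infty$. Since $f(u)$ is integrable, it follows that

$$
\sup_{t>0}u(x,t)=b\qquad\text{for a.e. }x\in\Omega .
$$

In particular, $J(s)=\ell^{p-1}+\int_{\{u>s\}}f(u)>0$ for $s<b$.

Fix $s\in(0,b)$. Integrate $\partial_tF(u)$ along each vertical line until $u$ first reaches $s$, and then apply Hölder's inequality:

$$
\begin{aligned}
F(s)&\le\int_{\{u<s\}}f(u)(u_t)_+\le\int_{\{u<s\}}f(u)|\nabla u|\\
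&\le\left(\int_{\{u<s\}}\frac{f(u)}{J(u)}|\nabla u|^p\right)^{1/p}\left(\int f(u)J(u)^{\frac1{p-1}}\right)^{1/p'}.
\end{aligned}\tag{6}
$$

By (4), the image of the measure $|\nabla u|^p\,dX$ under $u$ has density $J$. So the first integral in the last line equals $F(s)$.

By the definition of $J$, the image of $f(u)\,dX$ under $u$ is $-dJ$. So the second integral equals

$$
\int_{(0,\infty)}J^{\frac1{p-1}}\,(-dJ)\le\int_{\ell^{p-1}}^Qj^{\frac1{p-1}}\,dj=E .
$$

(Possible jumps of $J$ do no harm. The measure $-dJ$ is the image of $dj$ on $(\ell^{p-1},Q)$ under $\sigma(j)=\min\{s\ge0:J(s)\le j\}$, and $J(\sigma(j))\le j$.)

Thus the last line of (6) is at most $F(s)^{1/p}E^{1/p'}$. This gives $F(s)\le E$, and hence every term in (6) is at most $E$. Letting $s\uparrow b$ proves (5). In particular, $F(b)<\infty$.

The next two steps prove the opposite inequality $E\le F(b)$.

### Step 3. The set where $u>at$ is small if $a>\ell$

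Fix $\gamma\in(0,p-1)$. We claim that

$$
\int_{\{u>at\}}u^\gamma<\infty\qquad\text{for every }a>\ell.\tag{7}
$$

Choose $\ell<\lambda<\mu<a$, and let $v=\min\{u,s\}$. By (4), $\int|\nabla v|^p\le\lambda^{p-1}s$ for all large $s$. For such $s$ and for $t\le s/\mu$, the mean of $v(\cdot,t)$ over $\Omega$ satisfies

$$
\bar v(t)=\int_{\Omega\times(0,t)}v_t\le t^{1/p'}(\lambda^{p-1}s)^{1/p}\le\theta s,\qquad\theta=(\lambda/\mu)^{1/p'}<1 .
$$

So $v-\bar v\ge(1-\theta)s$ on the set $S_s=\{X\in\mathcal C:\mu t\le s\le u\}$. Poincaré's inequality on each cross-section gives

$$
(1-\theta)^ps^p\,|S_s|\le\int|v-\bar v|^p\le K\lambda^{p-1}s .
$$

Thus $|S_s|=O(s^{1-p})$ as $s\to\infty$, while $|S_s|\le s/\mu$ for all $s$. By Fubini's theorem,

$$
\int\big(u^\gamma-(\mu t)^\gamma\big)_+=\int_0^\infty\gamma s^{\gamma-1}|S_s|\,ds<\infty .
$$

On $\{u>at\}$ the integrand on the left is at least $\big(1-(\mu/a)^\gamma\big)u^\gamma$. This proves (7).

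### Step 4. The upper bound for the flux

Fix $a>\ell$. For finite $s\in[0,b]$ let

$$
h(s)=\big(a^p+p'(F(b)-F(s))\big)^{1/p}.
$$

Then $h\ge a$ and $(p-1)h^{p-1}h'=-f$. Define

$$
w=\int_0^u\frac{ds}{h(s)},\qquad z=w-t .
$$

We check the hypotheses of Lemma 2. Clearly $z\in C^1(\overline{\mathcal C})$, with $z=0$ on the base and $\partial_\nu z=0$ on the side. Since $z\le u/a-t$, (7) gives $\int z_+^\gamma<\infty$.

At points of $\mathcal C$ where $z_t>0$, we have $|\nabla w|>1$ and $\nabla u=h(u)\nabla w\ne0$. So $u$ and $w$ are $C^2$ near such points, and

$$
-f(u)=\operatorname{div}\big(h(u)^{p-1}|\nabla w|^{p-2}\nabla w\big)=h(u)^{p-1}\Delta_pw-f(u)|\nabla w|^p .
$$

Hence $h(u)^{p-1}\Delta_pw=f(u)(|\nabla w|^p-1)>0$ there. Finally,

$$
\Delta_pw=|\nabla w|^{p-2}\operatorname{tr}(B\,D^2z),\qquad B=I+(p-2)\frac{\nabla w\otimes\nabla w}{|\nabla w|^2},
$$

and the eigenvalues of $B$ are $1$ and $p-1$.

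Lemma 2 now gives $z\le0$. Since $z=0$ on the base, $z_t(x,0)\le0$, which means $u_t(x,0)\le h(0)$. Therefore

$$
Q^{p'}\le h(0)^p=a^p+p'F(b).
$$

Letting $a\downarrow\ell$ gives $E\le F(b)$.

### Step 5. Conclusion

All the terms in (5) are therefore equal and finite. Since $f(u)>0$ and $\nabla u$ is continuous,

$$
|\nabla u|=(u_t)_+\qquad\text{in }\mathcal C .
$$

Thus $u_t\ge0$ and $\nabla_xu=0$, so $u$ depends only on $t$.

The equation becomes $(u_t^{\,p-1})_t=-f(u)<0$. So $u_t$ is nonnegative and strictly decreasing on $[0,\infty)$, and is therefore positive. Multiplying the equation by $u_t$ shows that $u_t^{\,p}+p'F(u)$ is constant. Its value at $t=0$ is $Q^{p'}$, which equals $\ell^p+p'F(b)$ because $E=F(b)$. This is (1). ∎

## 4. Consequences

**Corollary 3 (classification).** *Let $f$ be as in Theorem 1 with $b=\infty$. Then (P) has a positive solution if and only if $\int_0^\infty f<\infty$. In that case the positive solutions are exactly the functions $u_\ell(t)$, $\ell\ge0$, defined by*

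$$
t=\int_0^{u_\ell(t)}\Big(\ell^p+p'\int_s^\infty f\Big)^{-1/p}ds .
$$

*Proof.* Theorem 1 shows that the condition is necessary and that every positive solution has this form. Conversely, if $\int_0^\infty f<\infty$, the integrand is $C^1$ and bounded below by a positive constant. So $u_\ell$ is defined and $C^2$ on $[0,\infty)$, with $u_\ell'>0$. It satisfies (1), and differentiating (1) gives the equation. ∎

**Corollary 4 (Lane–Emden).** *Let $p>1$ and $q>0$. The only nonnegative solution of (P) with $f(u)=u^q$ is $u\equiv0$.*

*Proof.* By the strong maximum principle [15, Theorem 5], a nonnegative solution is either zero or positive in $\mathcal C$. Corollary 3 excludes the second case. ∎

This extends [13, Theorem 1.3], which assumes $p\ge2$ and $q>p-1$.

**Corollary 5 (Allen–Cahn; [13, Theorem 1.2]).** *If $u$ solves (P) with $f(u)=u(1-u^2)^{p-1}$ and $0<u<1$ in $\mathcal C$, then $u=\tanh\big(t/(2p-2)^{1/p}\big)$.*

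*Proof.* Extend $f$ by zero beyond $1$ and apply Theorem 1 with $b=1$. Since $u_t\ge\ell$ and $u$ is bounded, $\ell=0$. Then (1) reads $u_t=(2p-2)^{-1/p}(1-u^2)$, with $u=0$ at $t=0$. ∎
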